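\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\Sc{\mathcal S}\def\Ec{\mathcal E}\def\Nc{\mathcal N}
\def\Wc{\mathcal W}\def\Oc{\mathcal O}\def\Gc{\mathcal G}
\def\If{\mathfrak I}\def\eps{\varepsilon}
\def\Fb{\overline F}\def\Pb{\overline\Phi}
\def\ygp{y_{\rm gp}}\def\kgp{\kappa_{\rm gp}}

\begin{document}
\title{When does Sannikov's principal retire the agent?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
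We solve Sannikov's contracting problem with possibly different discount rates, without the structural conditions on utility and effort cost required by Possama\"i and Touzi. Outside the degenerate regime that they identified, the principal's value function is strictly concave with a locally Lipschitz derivative, and an optimal contract exists in the weak formulation. A Golden Parachute exists exactly when the output noise lies in a certain interval. An explicit function of the preferences decides whether this interval is empty. In one critical case, we only show that the parachute is approached.

An agent who is more impatient than the principal has no high retirement point, which answers a question of Possama\"i and Touzi. He may instead be retired with positive pay after poor performance, or obtain an informational rent, in which case his contract never ends. We also show that a Golden Parachute can exist when the marginal cost of effort at zero vanishes.

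\medskip\noindent{\bf Key words:} principal--agent problem, Golden Parachute, degenerate Hamilton--Jacobi--Bellman equation, convex duality.
\end{abstract}

\section{Introduction}

A principal (she) delegates a noisy output to an agent (he) whose effort is hidden, and motivates him through payments that depend on the output. The continuous-time theory of such contracts starts with Holmstr\"om and Milgrom \cite{HM}. In the infinite-horizon model of Sannikov \cite{San}, the state variable is the agent's continuation utility. The agent is dismissed when it falls to zero. When it is high enough, he receives a paid retirement, called a Golden Parachute.

Possama\"i and Touzi \cite{PT} gave a rigorous treatment in which the discount rates $r$ of the agent and $\rho$ of the principal may differ. Their main result \cite[Theorem 3.4]{PT} assumes that $F'$ is concave, where $F=-u^{-1}$ and $u$ is the agent's utility. For $r<\rho$, it also requires an interval of efforts, a positive marginal cost at zero, and three differential inequalities for a $C^4$ cost function. It yields an optimal contract only when there is a finite retirement threshold. Whether there is one for $r>\rho$ is left open.

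Other regularity results concern uniformly elliptic equations, as in Strulovici and Szydlowski \cite{SS}, or finite horizons, as in Chen, Qian and Qiao \cite{CQQ}. Possama\"i and Rossato \cite{PR} add accidents to the model and leave smoothness open. Kr\v sek and Possama\"i \cite{KP} obtain existence of optimal contracts with measure-valued controls. Temporary suspension appears in Zhu \cite{Zhu} for a risk-neutral agent, and in Grochulski and Zhang \cite{GZ} as an alternative to termination. In a model with bonuses, Alonso Alvarez, Ekren and Huang \cite{AEH} observe numerically that an impatient agent can obtain a rent.

We remove all the additional hypotheses of \cite{PT}, and determine when a Golden Parachute exists. The answer involves an explicit function $K$, defined in \eqref{K}. The number $K(y)$ is the noise level above which a short spell of work does not improve on retirement at utility $y$. Our findings are as follows.
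\begin{itemize}
\item[$(i)$] If $r<\rho$, the retirement region consists of $0$ and a possibly empty half-line. There is a Golden Parachute when the noise lies between $\limsup_{y\to\infty}K$ and $\sup K$.
\item[$(ii)$] If $r=\rho$, the retirement region is non-trivial for some range of noise levels if and only if $K$ is not constant.
\item[$(iii)$] If $r>\rho$, the retirement region is an interval starting at $0$. It is non-trivial for some range of noise levels if and only if $\limsup_{y\to0}K<\sup K$. If there is an informational rent, the contract never ends.
\end{itemize}
In all three cases, a Cauchy problem decides whether a given utility level is a retirement point. Some of these conclusions correct statements of \cite{PT}; see Remark \ref{rem:PT}.

Two limits should be noted. As in \cite{PT}, the optimal contract is a weak solution of a stochastic differential equation. Moreover, when $r=\rho$ and the cost has the critical behaviour exemplified by $a^{3/2}$, we prove that the retirement region is reached or approached, without deciding which.

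We borrow the face-lifted reward and the dual equation from \cite{PT}. Solving the equation for its second derivative, and shooting with it, are ideas of \cite{San}. Minimality is exploited as in Perron's method \cite{CIL}. The main new ingredient is the convexity of the difference between the conjugates of the value function and of the face-lifted reward, on the set where $K$ is below the noise level.

Section \ref{sec:model} sets up the problem and Section \ref{sec:main} states the results. Sections \ref{sec:DPE} and \ref{sec:reg} study the dynamic programming equation. Section \ref{sec:opt} constructs the optimal contract. Sections \ref{sec:dual} and \ref{sec:rent} treat retirement and rent. Statement numbers for \cite{PT} refer to its arXiv version.

\section{The contracting problem}\label{sec:model}

\subsection{Output, effort and preferences}

The output is $X=X_0+\int_0^\cdot\alpha_tdt+\sigma W$, where $\sigma>0$ and $W$ is a Brownian motion. We keep the standing assumptions of \cite[Section 2]{PT}.
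\begin{itemize}
\item The effort $\alpha$ takes values in a compact set $A\subset\R_+$, with $0\in A$ and $\bar a:=\max A>0$.
\item The cost $h$ is increasing, strictly convex and $C^1$ on $\R_+$, with $h(0)=0$.
\item The utility $u$ is continuous, increasing and strictly concave on $\R_+$, and $C^2$ on $(0,\infty)$, with $u(0)=0$. For some $\gamma>1$ and $c_0,c_1>0$, we have $c_0(\pi^{1/\gamma}-1)\le u(\pi)\le c_1(1+\pi^{1/\gamma})$.
\end{itemize}
A contract pays $\pi_t\ge0$ until a retirement time $\tau$, and then $\xi\ge0$. The agent and the principal receive respectively
\[
\E\Big[e^{-r\tau}u(\xi)+\int_0^\tau re^{-rt}\big(u(\pi_t)-h(\alpha_t)\big)dt\Big],\qquad
\E\Big[-e^{-\rho\tau}\xi+\int_0^\tau\rho e^{-\rho t}(\alpha_t-\pi_t)dt\Big].
\]
The agent accepts the contract if it gives him at least $u(R)$, where $R\ge0$. We write
\[
F:=-u^{-1},\qquad \eta:=u(\pi),\qquad \delta:=r/\rho,\qquad \kappa:=r\sigma^2/2 .
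\]
When $\delta\gamma\le1$, the principal's value is $\bar a$ and is not attained \cite[Theorem 3.4$(i)$]{PT}; the proof given there needs no additional hypothesis. \emph{We assume $\delta\gamma>1$ throughout.}

\subsection{The face-lifted reward}

Following \cite{PT}, the reward for retiring an agent with utility $y$ is
\[
\Fb(y):=\sup\Big\{e^{-\rho T}F(y_T)+\int_0^T\rho e^{-\rho t}F(\eta_t)dt\Big\}.
\]
The supremum is over $T\ge0$ and $\eta\ge0$ such that the solution of $\dot y_t=r(y_t-\eta_t)$, $y_0=y$, is non-negative on $[0,T]$. Set
\[
\Phi(\lambda):=\sup_{\eta\ge0}\{\lambda\eta+F(\eta)\},\qquad
\Pb(\lambda):=\int_0^\infty\rho e^{-\rho t}\Phi\big(\delta e^{(\rho-r)t}\lambda\big)dt,\qquad
\Psi(y,v,p):=v-\delta yp-\Phi(-\delta p),
\]
and $\Psi[w](y):=\Psi(y,w(y),w'(y))$. The next lemma is essentially \cite[Proposition 2.1]{PT}. We prove it in Appendix \ref{app:F} without the limit condition imposed there.

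\begin{lemma}\label{lem:F}
We have $\Fb(y)=\inf_{\lambda\ge0}\{\Pb(\lambda)-\lambda y\}$ and $\Pb(\lambda)-(1-\delta)\lambda\Pb'(\lambda)=\Phi(\delta\lambda)$. The function $\Fb$ is continuous, decreasing, strictly concave and $C^2$ on $(0,\infty)$. It satisfies
\[
\Fb(0)=0,\qquad F\le\Fb\le C-cy^\gamma,\qquad \Psi[\Fb]=0,\qquad \lambda_0:=-\Fb'(0+)=-\delta^{-1}F'(0+)\mathbf 1_{\{\delta\ge1\}}.
\]
If $\delta=1$, then $\Fb=F$. If $\delta\ne1$, then $\Pb\in C^2(0,\infty)$, $\Fb''<0$, and $y-\Phi'(-\delta\Fb'(y))$ has the sign of $1-\delta$. The optimal path from $y=\Pb'(\lambda)$ is $y_t=\Pb'(e^{(\rho-r)t}\lambda)$.
\end{lemma}

\subsection{Incentive schemes and Golden Parachute}

Let $\hat A(z):=\arg\max_{a\in A}\{za-h(a)\}$. A \emph{scheme} starting from $y\ge0$ is defined on a filtered probability space carrying a Brownian motion $W$. It consists of a stopping time $\tau\le\infty$, predictable processes $Z$, $\alpha\in\hat A(Z)$ and $\eta\ge0$, and a continuous process $Y\ge0$. We require
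\begin{gather}
Y_0=y,\qquad dY_t=r\big(Y_t+h(\alpha_t)-\eta_t\big)dt+r\sigma Z_tdW_t\quad\text{up to time }\tau,\label{Y}\\
e^{-r\theta}Y_\theta=\E\Big[e^{-r\tau}Y_\tau+\int_\theta^\tau re^{-rt}\big(\eta_t-h(\alpha_t)\big)dt\,\Big|\,\mathcal F_\theta\Big]\label{PK}
\end{gather}
for all bounded stopping times $\theta\le\tau$. Terms evaluated at $\tau$ are zero on $\{\tau=\infty\}$. The principal receives
\[
J:=\E\Big[e^{-\rho\tau}\Fb(Y_\tau)+\int_0^\tau\rho e^{-\rho t}\big(\alpha_t+F(\eta_t)\big)dt\Big],
\]
and $V(y)$ is the supremum of $J$ over all schemes starting from $y$.

A scheme is incentive compatible. Indeed, under any other effort $\alpha'$, the process $e^{-rt}Y_t+\int_0^tre^{-rs}(\eta_s-h(\alpha'_s))ds$ is a local super-martingale bounded from below, so the agent obtains at most $y$. Conversely, every admissible contract of \cite{PT}, together with an optimal response, defines a scheme. This is Sannikov's reduction; see \cite{LRTY} and \cite[Section 5]{PT}.

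Schemes allow infinite horizons and public randomisation. We call a scheme \emph{simple} if $\tau,Z,\eta,Y$ are bounded and it is adapted to the filtration of $X$. Simple schemes are admissible in \cite{PT}. We shall see that they already give the value $V$, which is therefore the value function of \cite{PT}.

The \emph{retirement region} is $\Sc:=\{V=\Fb\}$. Theorem \ref{th:1} shows that $V$ has a unique maximiser $y^\star$. The principal thus starts from $y_R:=\max\{u(R),y^\star\}$. There is an \emph{informational rent} if $y^\star>0$.

\begin{definition}
There is a \emph{Golden Parachute} at $R$ if $y_R\notin\Sc$ and some optimal scheme starting from $y_R$ satisfies $\P[\tau<\infty,\ Y_\tau>0]>0$.
\end{definition}

As in \cite[Section 3.2]{PT}, the first condition discards the case where immediate retirement is optimal.

\section{Main results}\label{sec:main}

\subsection{Solution of the contracting problem}

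The dynamic programming equation is
\begin{equation}\label{DPE}
v(0)=0,\qquad \Psi[v]=\If(v',v''),\qquad\text{where }\ \If(p,q):=\sup_{z\in\R,\ a\in\hat A(z)}\{a+\delta h(a)p+\delta\kappa z^2q\}\ge0 .
\end{equation}
For $a\in A\setminus\{0\}$, let $\zeta(a):=\min\{z:a\in\hat A(z)\}$ be the least sensitivity inducing $a$, and set $\zeta(0):=0$. The function $\zeta$ is lower semi-continuous, and $h(a)/a\le\zeta(a)\le h'(\bar a)$. If $A$ is an interval, then $\zeta(a)=h'(a)$ for $a>0$. For $s\ge0$, define
\begin{equation}\label{H}
H(s,p):=\sup_{a\in A\setminus\{0\}}\frac{(a+\delta h(a)p-s)^+}{\delta\zeta(a)^2},\qquad
\beta:=\inf_{a\in A\setminus\{0\}}\frac{h(a)}a,\qquad
\ell:=\limsup_{A\ni a\downarrow0}\frac a{\zeta(a)^2},
\end{equation}
with $\ell:=0$ if $0$ is isolated in $A$. Note that $\beta>0$ implies $\ell=0$. Once $V$ is known to be $C^1$, we put on $(0,\infty)$
\[
\psi:=\Psi[V],\qquad \Ec:=\{\psi>0\},\qquad\Nc:=\{\psi=0\},\qquad\hat\eta:=\Phi'(-\delta V').
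\]
On $\Ec$, we let $\hat a$ be the largest maximiser in $H(\psi,V')$. Elsewhere, $\hat a:=0$.

\begin{theorem}[Second-best contracting]\label{th:1}\leavevmode
\begin{itemize}
\item[$(i)$] $V$ is continuous and strictly concave, $\Fb\le V\le\Fb+\bar a$, and $V'$ is locally Lipschitz on $(0,\infty)$. It is the only concave function with these bounds and this regularity that solves \eqref{DPE} almost everywhere. It is $C^2$ on $\Ec$, and it is unchanged if only simple schemes are allowed.
\item[$(ii)$] If $\delta\ne1$, there is $\ygp\in[0,\infty]$ such that
\[
\Sc=\{0\}\cup[\ygp,\infty)\quad\text{if }\delta<1,\qquad\qquad \Sc=[0,\ygp]\cap\R\quad\text{if }\delta>1 .
\]
\item[$(iii)$] From every $y\ge0$, there is an optimal scheme with $\alpha=\hat a(Y)$, $Z=\zeta(\alpha)$, $\eta=\hat\eta(Y)$ and $\tau=\inf\{t:Y_t\in\Sc\}$.
\item[$(iv)$] Suppose in addition that $\Fb'$ is concave. If $\delta\le1$, then $\Ec=(0,\ygp)$ and $\Sc=\{0\}\cup[\ygp,\infty)$ for some $\ygp\in[0,\infty]$, so $V$ is $C^2$ on $(0,\infty)\setminus\{\ygp\}$. If $\delta>1$, then $\Ec$ is an interval and $V\in C^2(0,\infty)$.
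\end{itemize}
\end{theorem}

The agent thus works on $\Ec$ and is temporarily suspended on $\Nc\setminus\Sc$. At the boundary between these sets the dynamics can be sticky. Equations with sticky points need not have strong solutions \cite{Bass}, which is why the weak formulation is the natural one.

\subsection{Existence of a Golden Parachute}

With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, define
\begin{equation}\label{K}
K(y):=\frac{H(0,\Fb'(y))}{|\Fb''(y)|},\qquad K^\star:=\sup_{y>0}K(y),\qquad K_0:=\limsup_{y\to0}K(y),\qquad K_\infty:=\limsup_{y\to\infty}K(y).
\end{equation}
These quantities do not depend on $\sigma$. We now vary $\sigma$, and set $\kgp:=\inf\{\kappa>0:\Sc\ne\{0\}\}$. For $y>0$, let $\Oc_y$ be $(0,y]$ if $\delta<1$, $(0,\infty)$ if $\delta=1$, and $[y,\infty)$ if $\delta>1$.

\begin{theorem}[Golden Parachute]\label{th:2}\leavevmode
\begin{itemize}
\item[$(i)$] $\Sc$ increases with $\kappa$, and $\Sc=\R_+$ if and only if $\kappa\ge K^\star$. Hence $\{0\}\neq\Sc\ne\R_+$ holds for $\kappa\in(\kgp,K^\star)$, and fails for $\kappa\notin[\kgp,K^\star)$.
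\item[$(ii)$] If $\delta<1$, then $\kgp=K_\infty$.

If $\delta=1$, then $\inf K\le\kgp\le K_\infty$, and $\kgp<K^\star$ if and only if $K$ is not constant.

If $\delta>1$, then $\kgp\ge K_0$, and $\kgp<K^\star$ if and only if $K_0<K^\star$.
\item[$(iii)$] If $\ell=\infty$, then $\Sc=\{0\}$. If $\ell<\infty$, a point $y>0$ is in $\Sc$ if and only if $K\le\kappa$ on $(0,\infty)\setminus\Oc_y$ and the problem
\begin{equation}\label{Cauchy}
\kappa w''+H(\Psi[w],w')=0,\qquad w(y)=\Fb(y),\qquad w'(y)=\Fb'(y),
\end{equation}
has a solution on $\Oc_y$ with $w\ge\Fb$ and $\Psi[w]\ge0$. For $\beta>0$, it has at most one solution.
\item[$(iv)$] If there is a Golden Parachute at $R$, then $\Sc\ne\{0\}$ and $y_R\notin\Sc$. The converse holds, except possibly when $\delta=1$ and $0<\ell<\infty$. In that case, these two conditions imply that, with positive probability, the optimal $Y$ reaches or converges to a point of $\Sc\setminus\{0\}$.
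\end{itemize}
\end{theorem}

If $y\notin\Sc$ and $R=u^{-1}(y)$, then $y_R\notin\Sc$. So, outside the critical case in $(iv)$, there is a Golden Parachute for some $R$ exactly when $\{0\}\ne\Sc\ne\R_+$.

\subsection{Informational rent and suspension}

Let $\kappa_{\rm rent}:=\sup\{\kappa>0:y^\star>0\}$, with $\sup\emptyset=0$.

\begin{theorem}[Informational rent]\label{th:3}\leavevmode
\begin{itemize}
\item[$(i)$] There is a rent for all $\kappa<\kappa_{\rm rent}$, and $\kappa_{\rm rent}>0$ if $a+F(h(a))>0$ for some $a\in A$. If $\lambda_0=0$, there is a rent whenever
\[
\kappa\,\liminf_{y\to0}\frac{2|\Fb(y)|}{y^2}<H(0,0).
\]
If $\lambda_0=0$ and $\Fb'$ is concave, there is a rent if and only if $\kappa<K^\star$.
\item[$(ii)$] Let $\delta>1$ and suppose that there is a rent. Then $V'(0+)=\infty$, $\Sc=\{0\}$, and every optimal scheme starting from $y>0$ has $\tau=\infty$ almost surely. If $\ell<\infty$, there is $y_-\in(0,y^\star)$ such that $\Nc\cap(0,y^\star)=(0,y_-]$, and $V(y)=cy^{1/\delta}$ on this interval. If $\beta>0$, then under the scheme of Theorem \ref{th:1}, the sets of times $\{\alpha>0\}$ and $\{\alpha=0\}$ both have positive lower density, almost surely.
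\item[$(iii)$] If $\delta>1$ and $F'(0+)=0$, then $\kgp=\max\{K_0,\kappa_{\rm rent}\}$.
\end{itemize}
\end{theorem}

\subsection{Examples and comparison with earlier results}

\begin{example}\label{ex}
Let $u(\pi)=\pi^{1/\gamma}$, $A=[0,\bar a]$ and $h(a)=\beta a+a^q/q$, with $q>1$. Then $\Fb(y)=-cy^\gamma$ for some $c>0$.

Suppose first that $\beta>0$. Then $K_\infty=0<K^\star$. Moreover, $K_0=K^\star$ if $\gamma\ge2$, and $K_0=0$ if $\gamma<2$.
\begin{itemize}
\item If $\delta\le1$, there is a Golden Parachute for some $R$ if and only if $\kappa<K^\star$.
\item If $\delta>1$ and $\gamma\ge2$, there is never a Golden Parachute. There is a rent if and only if $\kappa<K^\star$.
\item If $\delta>1$ and $\gamma<2$, then $0<\kappa_{\rm rent}=\kgp<K^\star<\infty$. As the noise increases, the agent passes from a rent with permanent employment, to a parachute after poor performance, and then to immediate retirement.
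\end{itemize}
Suppose now that $\beta=0$. If $q>3/2$, then $\ell=\infty$ and there is no Golden Parachute. If $q<3/2$, then $\ell=0$, and scaling in \eqref{H} gives $K(y)=Cy^{\gamma-(\gamma-1)/(q-1)}$ for large $y$. Hence, if $\delta\le1$ and $q<\min\{3/2,\,2-1/\gamma\}$, there is a Golden Parachute for every $\kappa<K^\star$.
\end{example}

\begin{remark}\label{rem:PT}
Three statements of \cite{PT} need to be amended.

$(i)$ For $\delta>1$, \cite[Theorem 3.4$(ii$-$2)$ and Remark 3.5]{PT} exclude both rent and temporary suspension. The argument lets $y\to0$ in $V(y)/y\ge\delta V'(y)$, which presupposes $V'(0+)<\infty$. Example \ref{ex} with $\gamma=2$ and $\beta>0$ has both rent and suspension. This confirms the expectation expressed in \cite[p.~959]{San}.

$(ii)$ \cite[Proposition 3.8]{PT} excludes a Golden Parachute when $h'(0)=0$. Its proof uses $h'(a)^2=o(a)$, which gives $\ell=\infty$. The choice $u(\pi)=\sqrt\pi$, $h(a)=\frac34a^{4/3}$, $\delta=1$ shows that $h'(0)=0$ is not enough.

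$(iii)$ The concavity of $F'$ passes to $\Fb'$ if $\delta=1$ or $F'(0+)=0$; in the second case $\Phi'$, and hence $\Pb'$, is concave on $\R_+$. This is not so in general. Take $F(y)=-y-y^2$, $\delta>1$ and $0<\beta<1$. Then $\Pb''(\lambda_0)=0$, so $\Fb''(0+)=-\infty$ and $K_0=0<K^\star$. For suitable $\kappa$, we obtain $\Sc=[0,\ygp]$ with $0<\ygp<\infty$, a shape excluded by \cite[Theorem 3.4$(ii$-$4)$]{PT}.
\end{remark}

\section{Dynamic programming equation and verification}\label{sec:DPE}

The following facts are read from \eqref{H}.
\begin{itemize}
\item $H$ is convex, lower semi-continuous, non-increasing in $s$ and non-decreasing in $p$.
\item On $\{s>0\}$, only efforts locally bounded away from $0$ contribute. So $H$ is locally Lipschitz there, and the supremum is attained when it is positive.
\item If $\ell=\infty$, then $H(0,\cdot)\equiv\infty$. If $\ell<\infty$, then $H$ is continuous and $H(s,p)\le C(1+p^+)$. If $\beta>0$, then $H$ is Lipschitz.
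\item $H(0,p)=0$ if and only if $1+\delta\beta p\le0$.
\end{itemize}
Let $\Wc$ be the set of continuous concave functions $w\ge\Fb$ on $\R_+$ such that $\Psi[w]\ge\If(w',w'')$ almost everywhere. This inequality is equivalent to
\begin{equation}\label{super}
\Psi[w]\ge0\quad\text{and}\quad-\kappa w''\ge H(\Psi[w],w'),
\end{equation}
and also to
\begin{equation}\label{linear}
w\ge a+F(\eta)+\delta\big(y+h(a)-\eta\big)w'+\delta\kappa z^2w''\quad\text{for all }z\in\R,\ a\in\hat A(z),\ \eta\ge0 .
\end{equation}

\begin{proposition}\label{prop:verif}
Let $w\in\Wc$, and let $Y\ge0$ satisfy \eqref{Y} with $\alpha\in\hat A(Z)$ and $\eta\ge0$. Put
\[
G_t:=e^{-\rho t}w(Y_t)+\int_0^t\rho e^{-\rho s}\big(\alpha_s+F(\eta_s)\big)ds .
\]
Let $\theta\le\tau$ be a bounded stopping time up to which $Y$ is bounded. Then $\E[G_\theta]\le w(y)$. If these processes form a scheme with $J>-\infty$, then also
\[
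J+\E\big[e^{-\rho\tau}(w-\Fb)(Y_\tau)\big]\le\E[G_\theta].
\]
\end{proposition}

\begin{proof}
Let $w_\eps(x):=\int w(x+\eps x')\chi(x')dx'$, where $\chi$ is a smooth probability density on $[1,2]$. The singular part of $w''$ is non-positive, and $w'$ is bounded from below on bounded sets. So on $[0,n]$, the smooth function $w_\eps$ satisfies \eqref{linear} up to an error $C_n\eps$. Apply It\^o's formula, localise, and let $\eps\to0$. This gives $\E[G_{\theta'}]\le\E[G_\theta]\le w(y)$ for any two stopping times $\theta\le\theta'$ as in the statement.

For $\lambda,s\ge0$, we have
\[
\rho e^{-\rho s}F(\eta)\le\rho e^{-\rho s}\Phi\big(\delta e^{(\rho-r)s}\lambda\big)-\lambda re^{-rs}\eta,\qquad
e^{-\rho s}\Fb(x)\le e^{-\rho s}\Pb\big(e^{(\rho-r)s}\lambda\big)-\lambda e^{-rs}x .
\]
Use these inequalities from time $\theta'$ onwards. The terms in $\Phi$ and $\Pb$ add up to $\Pb(\lambda)$. By \eqref{PK}, the principal's conditional continuation reward at $\theta'$ is therefore at most $\bar a+\Pb(\lambda)-\lambda Y_{\theta'}$. Minimising over rational $\lambda$ bounds it by $\bar a+\Fb(Y_{\theta'})$. Consequently,
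\[
J+\E\big[e^{-\rho\theta'}(w-\Fb)(Y_{\theta'})\big]\le\E[G_{\theta'}]+\bar a\,\E\big[e^{-\rho\theta'}\mathbf 1_{\{\theta'<\tau\}}\big].
\]
Take $\theta'=\theta\vee(\tau\wedge n\wedge\inf\{t:Y_t\ge n\})$, let $n\to\infty$, and use Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop:min}
$V$ is the smallest element of $\Wc$. It satisfies $V(0)=0$ and $V\le\Fb+\bar a$, and it equals the value $\underline V$ of simple schemes.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:verif}, $\Fb\le\underline V\le V\le w$ for every $w\in\Wc$. Since $\Fb+\bar a\in\Wc$, it suffices to prove that $\underline V\in\Wc$ and $\underline V(0)=0$.

\emph{Step 1: continuity at $0$.} Consider $w(y)=\eps+Cy^\vartheta$. Let $a\in\hat A(z)$, and put $x:=|z|/y$. Since $h(a)\le\bar a|z|$, there are small $\vartheta,c>0$ such that
\[
w-\delta\big(y+h(a)\big)w'-\delta\kappa z^2w''\ge\eps+Cy^\vartheta\big(1-\delta\vartheta(1+\bar ax)+\delta\kappa\vartheta(1-\vartheta)x^2\big)\ge\eps+Cc\,y^\vartheta(1+x^2)\ge\eps+Cc|z|^\vartheta .
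\]
If $a>\eps$, then $z\ge h(\eps)/\eps$. So for large $C$, the right-hand side is always at least $a$. As $F\le0$ and $w'\ge0$, this gives $w\in\Wc$. Since $\eps$ is arbitrary, $\underline V(0+)=\underline V(0)=0$.

\emph{Step 2: concavity and \eqref{linear}.} Let $0\le y_1<y<y_2$. Take constants $z$, $a\in\hat A(z)$ and $\eta\ge0$, with $(z,\eta)\ne(0,y)$. The resulting process $Y$ is adapted to $X$, and its exit time $\theta$ from $(y_1,y_2)$ is finite. If $\theta\le T$, continue at $\theta$ with a nearly optimal simple scheme from $y_1$ or $y_2$. Otherwise, retire the agent at $T$. This is a simple scheme, and letting $T\to\infty$ gives
\begin{equation}\label{DP}
\underline V(y)\ge\E\Big[(1-e^{-\rho\theta})\big(a+F(\eta)\big)+e^{-\rho\theta}\underline V(Y_\theta)\Big].
\end{equation}
Take $a=\bar a$, $\eta=0$ and $z\to\infty$. Then $\theta\to0$ in probability and $\E[Y_\theta]\to y$, so $\underline V$ is concave.

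At almost every $y$, the function $\underline V$ has a second-order expansion. Lowering its second-order coefficient by $\eps$ gives a local quadratic minorant. Insert this minorant in \eqref{DP}, apply It\^o's formula, shrink the interval, and let $\eps\to0$. We obtain \eqref{linear} at $y$. The case $(z,\eta)=(0,y)$ follows by continuity in $\eta$.
\end{proof}

The set $\Wc$ increases with $\kappa$. Hence $V$ is non-increasing in $\kappa$.

\section{Analysis of the dynamic programming equation}\label{sec:reg}

\begin{lemma}\label{lem:C1}
$V$ is $C^1$ on $(0,\infty)$, $\psi\ge0$ and $\Sc\setminus\{0\}\subset\Nc$. As measures, $-\kappa V''\ge H(\psi,V')$. On $\Ec$, the function $V$ is $C^2$ and equality holds.
\end{lemma}

\begin{proof}
Let a $C^2$ function $\phi$ touch $V$ from above at $y_0>0$, and suppose that $s:=\Psi[\phi](y_0)>0$. We claim that
\begin{equation}\label{sub}
-\kappa\phi''(y_0)\le H\big(s,\phi'(y_0)\big).
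\end{equation}
First, $V(y_0)>\Fb(y_0)$, since otherwise $\phi'(y_0)=\Fb'(y_0)$ and $s=0$. Suppose that \eqref{sub} fails. For small $\eps$, the function $\phi+\eps(\cdot-y_0)^2-\eps^4$ is then concave, lies above $\Fb$ and satisfies \eqref{super} on $[y_0-\eps,y_0+\eps]$. It exceeds $V$ at both ends and is below $V$ at $y_0$. Replacing $V$ on this interval by the minimum of the two functions contradicts Proposition \ref{prop:min}.

Suppose that $V$ has a kink at $y_0$. The map $p\mapsto\Psi(y_0,V(y_0),p)$ is concave, and by \eqref{super} it is non-negative at both one-sided derivatives of $V$. Its derivative $\delta(\Phi'(-\delta p)-y_0)$ vanishes at only one point. So it is positive at some $p$ strictly between them. The functions $V(y_0)+p(\cdot-y_0)-n(\cdot-y_0)^2$ contradict \eqref{sub} for large $n$. Thus $V$ is $C^1$, and the two inequalities follow from \eqref{super}. At positive points of $\Sc$, we have $V'=\Fb'$, and so $\psi=0$.

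On a component of $\Ec$, let $\Gamma$ be a second primitive of the continuous function $H(\psi,V')/\kappa$. Then $V+\Gamma$ is concave by \eqref{super}. By \eqref{sub}, every $C^2$ function touching it from above has a non-negative second derivative at the contact point, so it is also convex. Hence it is affine.
\end{proof}

Let $\mu:=-V''$, which is a non-negative measure without atoms. The chain rule gives
\begin{equation}\label{dpsi}
d\psi=(1-\delta)V'(y)\,dy+\delta\big(y-\hat\eta(y)\big)\mu(dy).
\end{equation}
We shall repeatedly use that $\psi$, being non-negative, cannot be strictly monotone in a neighbourhood of a point of $\Nc$.

\begin{lemma}\label{lem:reg}\leavevmode
\begin{itemize}
\item[$(i)$] $V''<0$ on $\Ec$, and $V$ is strictly concave.
\item[$(ii)$] If $\delta=1$, then $\Nc=\Sc\setminus\{0\}$. If $\delta\neq1$ and $y\in\Nc$, then $V'(y)\ne0$ and $y-\hat\eta(y)$ has the sign of $(\delta-1)V'(y)$. If $\delta<1$, then $V'<0$ on $\Nc$.
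\item[$(iii)$] $V'$ is locally Lipschitz on $(0,\infty)$. If $\ell=\infty$, then $\Nc=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $V''(y_0)=0$ with $y_0\in\Ec$. Let $L$ be the tangent line at $y_0$, and $p$ its slope. Then $\Psi[L](y)=\psi(y_0)+(1-\delta)p(y-y_0)$, which is at least $\psi(y_0)$ on one side of $y_0$. On that side, $L$ solves $\kappa w''+H(\Psi[w],w')=0$, so $V=L$ by the Cauchy--Lipschitz theorem. On the right, this contradicts $V\le\Fb+\bar a$. On the left, it gives $L(0)=0$ and $\psi(y_0)\le\Psi(0,0,p)\le0$, again a contradiction.

Now let $[y_1,y_2]$ be a maximal non-trivial interval on which $V$ is affine, with slope $p$. Its interior lies in $\Nc$. Therefore $(1-\delta)p=0$ and $H(0,p)=0$. This forces $\beta>0$, $p<0$ and $\delta=1$. Let $\eta:=\Phi'(-p)$. Either $y_2>\eta$ or $y_1<\eta$.

If $y_2>\eta$, then \eqref{dpsi} and maximality show that $\psi>0$ just to the right of $y_2$. If $y_1<\eta$, then $\Phi(-p)>0$, and $V(y)=py+\Phi(-p)$ on $[y_1,y_2]$ shows that $y_1>0$. In the same way, $\psi>0$ just to the left of $y_1$. On the one-sided neighbourhood thus obtained,
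\[
\kappa|V''|\le H(0,V')\le C|V'-p|.
\]
Gronwall's lemma gives $V'=p$ there, contradicting maximality.

$(ii)$ Let $y\in\Nc$. If $V'(y)=0$, then $V(y)=0=V(0)$ is the maximum of $V$, which contradicts strict concavity. If $y=\hat\eta(y)$, then $V(y)=F(y)$ and $\delta V'(y)=F'(y)$. As $V\ge F$, we also have $V'(y)=F'(y)<0$, so $\delta=1$.

Suppose that $y\ne\hat\eta(y)$. If $\delta=1$, or if $y-\hat\eta(y)$ has the sign of $(1-\delta)V'(y)$, then \eqref{dpsi} makes $\psi$ strictly monotone near $y$. This proves the first two claims. For the last one, $V'(y)>0$ gives $\hat\eta(y)=0<y$, which is the wrong sign when $\delta<1$.

$(iii)$ Let $\ell=\infty$ and $y\in\Nc$. By lower semi-continuity of $H$, the measure $\mu$ dominates any given multiple of Lebesgue measure near $y$. If $\delta\ne1$, the last term of \eqref{dpsi} then makes $\psi$ strictly monotone. If $\delta=1$, the function $V-F$ is strictly concave near its minimum point $y$. Both are impossible, so $\Nc=\emptyset$ and $V$ is $C^2$.

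Let $\ell<\infty$. Then $|V''|\le H(0,V')/\kappa$ on $\Ec$, so it suffices to show that the restriction of $V'$ to $\Nc$ is locally Lipschitz. If $\delta=1$, this restriction is $F'$. If $\delta\ne1$, then $\partial_p\Psi=\delta(\hat\eta-y)\neq0$ on $\Nc$, and we apply the implicit function theorem to $\Psi(y,V,V')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}$(i)$--$(ii)$]
On $\Ec$, we have $-\kappa V''=H(\psi,V')>0$ with the supremum attained, so $\psi=\If(V',V'')$. On $\Nc$, we have $0=\psi\ge\If(V',V'')\ge0$ almost everywhere. Thus $V$ solves \eqref{DPE}.

Let $v_1,v_2$ be two solutions in the stated class. Suppose that $v_1-v_2-\eps\log(1+\cdot)$ has a positive maximum, at $y$. Then $v_1'(y)=v_2'(y)+\eps/(1+y)$, and $v_1''\le v_2''$ on a set of positive measure in each right neighbourhood of $y$. The function $\Phi$ is non-decreasing, while $\If$ is non-decreasing in $q$ and $\delta h(\bar a)$-Lipschitz in $p$. Subtracting the equations therefore gives $(v_1-v_2)(y)\le\delta\eps(1+h(\bar a))$. Letting $\eps\to0$ proves uniqueness.

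For $(ii)$, let $0<y\in\Sc$, and let $(y_t,\eta_t)$ be the optimal path for $\Fb(y)$. By Proposition \ref{prop:verif},
\[
e^{-\rho t}V(y_t)\le V(y)-\int_0^t\rho e^{-\rho s}F(\eta_s)ds=e^{-\rho t}\Fb(y_t).
\]
So the path stays in the closed set $\Sc$. It tends to $\infty$ if $\delta<1$, and to $0$ if $\delta>1$.
\end{proof}

\section{Construction of the optimal contract}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{th:1}$(iii)$]
The function $\hat a$ is upper semi-continuous on $\Ec$, hence Borel. It is locally bounded away from $0$ there. Define
\[
b_0(y):=r\big(y-\hat\eta(y)\big),\qquad b_1:=rh(\hat a),\qquad\varsigma:=r\sigma\zeta(\hat a),
\]
and extend these functions by $0$ to $(-\infty,0]$. Then $\varsigma$ is bounded and $0\le b_1\le C\varsigma$.

Since $\delta V'(0+)\ge F'(0+)$, we have $\hat\eta(0+)=0$, so $b_0$ is continuous. Concavity and $F\le V\le\bar a$ give $|V'(y)|\le Cy^{\gamma-1}$ for large $y$, so $b_0$ has linear growth. By Lemma \ref{lem:SDE}, the equation
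\[
dY=(b_0+b_1)(Y)dt+\varsigma(Y)dW,\qquad Y_0=y,
\]
has a weak solution. Stop it at its first entrance $\tau$ in $\Sc$, and recall that $0\in\Sc$.

The feedback controls give equality in \eqref{linear} for $w=V$. This holds on $\Ec$, and also on $\Nc$, where $z=0$. The measure $d\langle Y\rangle$ is carried by $\{Y\in\Ec\}$. Apply the It\^o--Tanaka formula up to the exit from $(1/n,n)$, and then Fatou's lemma, which is legitimate because $V\le\bar a$. We obtain
\begin{equation}\label{opt}
V(y)\le\E\Big[e^{-\rho(t\wedge\tau)}V(Y_{t\wedge\tau})+\int_0^{t\wedge\tau}\rho e^{-\rho s}\big(\alpha_s+F(\eta_s)\big)ds\Big].
\end{equation}
As $V\le\bar a$ and $V(Y_\tau)=\Fb(Y_\tau)$, letting $t\to\infty$ gives $J\ge V(y)$.

It remains to check \eqref{PK}. Since $V(x)\le C-cx^\gamma$, inequality \eqref{opt} gives $\E[Y_t^\gamma\mathbf 1_{\{t<\tau\}}]\le Ce^{\rho t}$. Hence
\[
\E\big[e^{-rt}Y_t\mathbf 1_{\{t<\tau\}}\big]\le Ce^{-(r-\rho/\gamma)t}\longrightarrow0,
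\]
because $\delta\gamma>1$. The martingale $\int_0^\cdot e^{-rs}\varsigma(Y_s)dW_s$ is bounded in $L^2$, and \eqref{PK} follows.
\end{proof}

We denote by $\Gc f:=(b_0+b_1)f'+\frac12\varsigma^2f''$ the generator of this process.

\section{The dual equation and the retirement region}\label{sec:dual}

For $\lambda>\lambda_0$, set
\[
U(\lambda):=\sup_{y\ge0}\{V(y)+\lambda y\},\qquad D:=U-\Pb,\qquad g(\lambda):=\psi\big(U'(\lambda)\big),\qquad k(\lambda):=K\big(\Pb'(\lambda)\big).
\]
The function $U$ is $C^1$, with $V'(U'(\lambda))=-\lambda$, and $0\le D\le\bar a$. We have $D(\lambda)=0$ if and only if $\Pb'(\lambda)\in\Sc$, and in that case $U'(\lambda)=\Pb'(\lambda)$. Lemmas \ref{lem:F} and \ref{lem:C1} give
\begin{equation}\label{dual}
g=D-(1-\delta)\lambda D',\qquad\text{and}\qquad U''=\frac\kappa{H(g,-\lambda)}\quad\text{on }\{g>0\}.
\end{equation}

\begin{lemma}\label{lem:convex}
Let $0<k_1\le\kappa$, and suppose that $k\le k_1$ on an open interval $\Lambda\subset(\lambda_0,\infty)$. Then $D$ is convex on $\Lambda$, and $D''\ge(\kappa/k_1-1)\Pb''$ on $\Lambda\cap\{g>0\}$.
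\end{lemma}

\begin{proof}
On $\{g>0\}$, we have $H(0,-\lambda)\ge H(g,-\lambda)>0$. As $k$ is finite, $\Fb''(\Pb'(\lambda))<0$ and $\Pb''=k/H(0,-\lambda)$. So $U''\ge\kappa/H(0,-\lambda)\ge(\kappa/k_1)\Pb''$.

If $\delta=1$, then $D=g$ is non-negative and convex on each component of $\{D>0\}$, so it is convex. If $\delta\ne1$, then $\Pb$ is $C^2$, so the singular part of the measure $D''$ is non-negative. Differentiating $D=(1-\delta)\lambda D'$ at density points of $\{g=0\}$ gives, almost everywhere on that set,
\begin{equation}\label{Q}
D''=Q:=\frac{\delta D}{(1-\delta)^2\lambda^2}\ge0.
\end{equation}
This proves convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}$(i)$--$(ii)$]
The set $\Sc$ increases with $\kappa$ because $V$ does not. Moreover, $V=\Fb$ if and only if $\Fb\in\Wc$, that is, $K\le\kappa$. This is $(i)$.

Next, we have
\begin{equation}\label{SK}
\Sc\setminus\{0\}\subset\{K\le\kappa\}.
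\end{equation}
Indeed, let $0<y\in\Sc$ with $K(y)>\kappa$. Lemma \ref{lem:C1} and the lower semi-continuity of $H$ make $V-\Fb$ strictly concave near its minimum point $y$, which is absurd. Together with Theorem \ref{th:1}$(ii)$, inclusion \eqref{SK} gives the three lower bounds for $\kgp$. It also gives the two ``only if'' statements, since $\kgp\le K^\star$.

\emph{Step 1: $\kgp\le K_\infty$ for $\delta\le1$.} Let $K_\infty<k_1<\kappa$. By Lemma \ref{lem:convex}, $D$ is convex on a half-line. Being bounded, it is non-increasing there. Suppose that $D>0$ on this half-line. Then $g\ge D>0$ by \eqref{dual}, so $D-(\kappa/k_1-1)\Pb$ is convex. This is impossible, since $D$ is bounded and $\Pb$ is super-linear. Hence $\Sc\ne\{0\}$.

\emph{Step 2: $\delta=1$ and $K$ is not constant.} Pick $y$ with $K(y)<K^\star$; in particular $\ell<\infty$. If $F''(y)<0$, then $K$ is continuous near $y$. Otherwise $H(0,F'(y))=0$, and $K=0$ on $[y,\infty)$. In both cases, $k\le k_1$ on some interval $[\lambda_1,\lambda_2]\subset(\lambda_0,\infty)$, with $0<k_1<K^\star$.

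Let $k_1<\kappa<K^\star$. We claim that $D\le\bar a(1-\kappa/K^\star)$. This is clear if $K^\star=\infty$. Otherwise, for $a\in\hat A(z)$,
\[
a+h(a)F'+\kappa z^2F''=\frac\kappa{K^\star}\big(a+h(a)F'+K^\star z^2F''\big)+\Big(1-\frac\kappa{K^\star}\Big)\big(a+h(a)F'\big)\le\bar a\Big(1-\frac\kappa{K^\star}\Big),
\]
so $F+\bar a(1-\kappa/K^\star)\in\Wc$.

Put $\Delta f:=f(\lambda_1)+f(\lambda_2)-2f(\frac{\lambda_1+\lambda_2}2)$, and note that $\Delta\Phi>0$. If $\Sc=\{0\}$, Lemma \ref{lem:convex} gives
\[
(\kappa/k_1-1)\Delta\Phi\le\Delta D\le2\bar a(1-\kappa/K^\star).
\]
This fails as $\kappa\uparrow K^\star$, so $\kgp<K^\star$.

\emph{Step 3: $\delta>1$ and $K_0<K^\star$.} Again $\ell<\infty$. Choose $y_1>0$ and $k_1<K^\star$ with $K<k_1$ on $(0,2y_1]$. Let $\phi$ be smooth and non-decreasing, equal to $0$ on $[0,y_1]$ and to $1$ on $[2y_1,\infty)$. Put $w:=\Fb+\eps\phi$.

By Lemma \ref{lem:F}, $\partial_p\Psi(y,\Fb,\Fb')>0$ and $\Fb''<0$. We can therefore fix $\eps>0$ so small that, on $(0,2y_1]$,
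\[
\Psi[w]\ge0,\qquad w''<0,\qquad H(0,w')\le k_1|w''|.
\]
On $[2y_1,\infty)$, we have $\Psi[w]=\eps$. There the continuous function $H(\eps,\Fb')/|\Fb''|$ vanishes for large $y$, and it is strictly less than $K$ wherever it is positive. So its maximum $k_2$ is less than $K^\star$. For $\kappa\ge\max\{k_1,k_2\}$, we obtain $w\in\Wc$, and thus $[0,y_1]\subset\Sc$.
\end{proof}

The next lemma is used twice.

\begin{lemma}\label{lem:tangent}
Let $v$ be concave on $\R_+$ and $C^1$ on $(0,\infty)$, with $v(0)=0$ and $\Psi[v]\ge0$. Let $y>0$ and $x\in\Oc_y$. Let $w\ge v$ be concave and $C^1$ between $y$ and $x$, with $w'(y)=v'(y)\le0$ and $(x-y)(w'-v')(x)\ge0$. Then $\Psi[w](x)\ge0$.
\end{lemma}

\begin{proof}
The slope $p:=w'(x)$ lies between $v'(y)$ and $v'(x)$. So $p=v'(\tilde x)$ for some $\tilde x$ between $y$ and $x$. By concavity,
\[
w(x)-xp\ge w(\tilde x)-\tilde xp\ge v(\tilde x)-\tilde xp\ge0 .
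\]
Hence $\Psi[w](x)\ge\Psi[v](\tilde x)+(1-\delta)p(x-\tilde x)$. The last term is non-negative, unless $\delta<1$ and $p>0$. In that case, $\Psi[w](x)=w(x)-\delta xp\ge w(x)-xp\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}$(iii)$]
The case $\ell=\infty$ is in Lemma \ref{lem:reg}, and uniqueness for $\beta>0$ holds because $H$ is then Lipschitz. Let $\ell<\infty$. If the two conditions hold, then $w$, extended by $\Fb$ outside $\Oc_y$ and by continuity at $0$, belongs to $\Wc$. So $y\in\Sc$.

Conversely, let $y\in\Sc$. Then $(0,\infty)\setminus\Oc_y\subset\Sc$, and \eqref{SK} gives the first condition. Define $H_n$ by restricting the supremum in \eqref{H} to $a\ge1/n$. It is Lipschitz and bounded by $C(1+p^+)$, and it increases to $H$ locally uniformly by Dini's theorem. Let $w_n$ solve
\[
\kappa w_n''+H_n\big(\Psi[w_n]^+,w_n'\big)=0
\]
on $(0,\infty)$, with the data in \eqref{Cauchy}.

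Put $e:=w_n-V$. Since $-\kappa V''\ge H_n(\psi,V')$ and $H_n$ is non-increasing in $s$, we have $e''\ge c_1e+c_2e'$, with $c_1\ge0$ and $c_2$ locally bounded. Also $e(y)=e'(y)=0$. After multiplication by an integrating factor, Gronwall's lemma shows that the negative part of $(x-y)e'(x)$ vanishes. Thus $(x-y)e'(x)\ge0$ and $e\ge0$.

By Lemma \ref{lem:tangent}, $\Psi[w_n]\ge0$ on $\Oc_y$. The functions $w_n''$ are locally bounded, uniformly in $n$. A subsequence of $(w_n)$ therefore converges in $C^1_{\rm loc}$ to the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}$(iv)$]
Proposition \ref{prop:verif} with $w=V$ shows that every optimal scheme has $Y_\tau\in\Sc$ on $\{\tau<\infty\}$. This gives necessity.

Conversely, suppose that $\Sc\ne\{0\}$ and $y_R\notin\Sc$; then $\ell<\infty$. Choose a compact interval $I\subset(0,\infty)$, with $y_R$ in its interior, which meets $\Sc$ only at one endpoint $y_1$. Let $\iota:=\mathrm{sign}(y_1-y_R)$. If $\delta\ne1$, then $\iota=\mathrm{sign}(1-\delta)$ by Theorem \ref{th:1}$(ii)$. For $f(y):=e^{\iota ny}$, we have
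\[
\Gc f=nf\,\big(\iota(b_0+b_1)+n\varsigma^2/2\big).
\]
We claim that, outside the critical case, $\Gc f\ge c>0$ in the interior of $I$ for large $n$.

Let $\delta\ne1$. By Lemma \ref{lem:reg}$(ii)$, $\iota b_0$ is bounded below by a positive constant near $\Nc\cap I$. For $\delta>1$, we use here that $V=\Fb$ near $0$, so that $V'<0$. On the rest of $I$, the function $\varsigma$ is bounded away from $0$. As $|b_1|\le C\varsigma$, the claim follows.

Let $\delta=1$ and $\ell=0$. The interior of $I$ lies in $\Ec$, and it suffices to bound $\varsigma$ from below there. This is clear if $\beta>0$. If $\beta=0$, then $H(\psi,V')$ is continuous and positive on $I$, and it is at most $C\hat a/\zeta(\hat a)^2$ in the interior. Since $\ell=0$, the effort $\hat a$ is bounded away from $0$, and so is $\varsigma$.

By the claim, the exit time $\theta$ from the interior of $I$ has finite mean, and $\E[f(Y_\theta)]\ge f(y_R)$. So $\P[Y_\theta=y_1]>0$, which is a Golden Parachute.

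Finally, let $\delta=1$ and $0<\ell<\infty$. On $\Ec$, the function $V''=-H(\psi,V')/\kappa$ is locally Lipschitz. Freeze the controls in \eqref{linear} at their optimal values at $y\in\Ec$. The difference between the two sides is then minimal at $y$, and differentiating gives $\Gc(V')(y)=0$ for almost every $y\in\Ec$. So $V'(Y_{t\wedge\theta})$ is a bounded martingale, a continuous-time form of the inverse Euler equation of Rogerson \cite{Rog}. It converges, and so does $Y_{t\wedge\theta}$. The limit is not interior to $I$, because the quadratic variation would then be infinite. By the martingale property, the limit is $y_1$ with positive probability.
\end{proof}

\section{Informational rent and the concave case}\label{sec:rent}

\begin{proof}[Proof of Theorem \ref{th:3}]
$(i)$ The first claim holds because $V$ is non-increasing in $\kappa$. Suppose that $a+F(h(a))>0$, and take $y>0$ so small that $a+F(y+h(a))>0$. Apply \eqref{DP} on $(0,2y)$, with $z=\zeta(a)$ and $\eta=y+h(a)$. As $\sigma\to0$, the exit time tends to infinity in probability. So $V(y)>0$ for small $\sigma$.

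Suppose that $\lambda_0=0$ and there is no rent. Then $V'(0+)=0$ and $\psi(0+)=0$. By Lemma \ref{lem:C1} and lower semi-continuity,
\begin{equation}\label{norent}
\liminf_{y\to0}\frac{2|V(y)|}{y^2}\ge\frac{H(0,0)}\kappa .
\end{equation}
As $|\Fb|\ge|V|$, this proves the stated sufficient condition. If $\Fb'$ is concave, then $K$ is non-increasing and $K^\star=H(0,0)/|\Fb''(0+)|$. The condition then reads $\kappa<K^\star$, and $V=\Fb$ when it fails.

$(ii)$ On $(0,y^\star)$, we have $\psi=V-\delta yV'\ge0$, so $V(y)y^{-1/\delta}$ is non-increasing. Hence $V'(0+)=\infty$, and $\Sc=\{0\}$ by Theorem \ref{th:1}$(ii)$.

Take any optimal scheme from $y>0$, and let $\theta:=\tau\wedge n\wedge\inf\{t:Y_t\ge n\}$. Proposition \ref{prop:verif} gives $\E[G_\theta]=V(y)$ for $w=V$. The process $Y_t+\eps e^{rt}$ satisfies \eqref{Y} with the same controls. Applying the proposition to it and subtracting, we find
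\[
V(y+\eps)-V(y)\ge\E\big[e^{-\rho\theta}\big(V(Y_\theta+\eps e^{r\theta})-V(Y_\theta)\big)\big].
\]
Divide by $\eps$ and let $\eps\to0$. The quotients are bounded from below, and they tend to $+\infty$ on $\{Y_\theta=0\}$. So $\P[Y_\theta=0]=0$ for all $n$. Since $Y_\tau\in\Sc=\{0\}$ on $\{\tau<\infty\}$, we conclude that $\tau=\infty$.

Let $\ell<\infty$. The ratio $H(0,p)/p$ is positive and non-increasing in $p>0$. So
\[
m(y):=\frac{\delta yH(0,V'(y))}{\kappa V'(y)}
\]
increases continuously and strictly from $0$ to $\infty$ on $(0,y^\star)$. Define $y_-$ by $m(y_-)=\delta-1$. On $\Ec\cap(0,y_-)$, equation \eqref{dpsi} gives $\psi'\le V'(1-\delta+m)<0$. As $\psi(0+)=0$, it follows that $\psi=0$ on $(0,y_-]$, that is, $V=cy^{1/\delta}$ there. Near a point of $\Nc\cap(y_-,y^\star)$, the inequality $-\kappa V''\ge H(\psi,V')$ would make $\psi$ strictly increasing. So there is no such point. The definition of $y_-$ also shows that $V''$ is continuous at $y_-$.

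Let $\beta>0$. Since $H(\psi,V')>0$ on $\Ec$, we have $\Ec\subset\{V'>-1/(\delta\beta)\}$. So $\Ec$ is relatively compact in $(0,\infty)$. On $\Nc$, the volatility vanishes, and the drift is non-zero and points towards $y^\star$. Therefore $Y$ stays in a compact interval $I\subset(0,\infty)$. By the law of large numbers for martingales,
\[
\frac1t\int_0^t\Gc f(Y_s)ds\longrightarrow0\quad\text{almost surely, for every }f\in C^2(I).
\]
For $f(y)=e^{ny}$ with $n$ large, $\Gc f$ is bounded on $I$ and at least some $c>0$ on $\Ec$, because $\varsigma\ge r\sigma\beta$ there. Hence the time spent in $\Nc$ has positive lower density. For $f(y)=-(y-y^\star)^2$, the function $\Gc f$ is bounded on $I$ and at least some $c>0$ on $\Nc\cap I$. This gives the same conclusion for $\Ec$.

$(iii)$ We know that $\kgp\ge\max\{K_0,\kappa_{\rm rent}\}$. Let $\kappa>\kappa'>\max\{K_0,\kappa_{\rm rent}\}$. Then $H_0:=H(0,0)$ is finite. Let $v$ be the value function for the noise level $\kappa'$. By \eqref{norent} and $K_0<\kappa'$, there is $y_1>0$ such that
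\[
v(y_1)<-\frac{H_0y_1^2}{2\kappa},\qquad\text{and}\qquad|\Fb''|\ge\frac{H_0}\kappa\quad\text{on }(0,y_1].
\]
For $0<y_0<y_1$, let $w=\Fb$ on $[0,y_0]$, and continue it as a $C^1$ function with $w''=-H_0/\kappa$. On $(0,y_1]$, we have $w\ge\Fb$ and $\Fb'\le w'<0$. By Lemma \ref{lem:tangent}, $w$ satisfies \eqref{super} there. For small $y_0$, we also have $w(y_1)>v(y_1)$. The function equal to $\min\{w,v\}$ on $[0,y_1]$ and to $v$ beyond then belongs to $\Wc$. Hence $[0,y_0]\subset\Sc$ at the noise level $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}$(iv)$]
By Lemma \ref{lem:reg}$(iii)$ and Theorem \ref{th:2}$(i)$, we may assume that $\ell<\infty$ and $\kappa<K^\star$. The concavity of $\Fb'$ makes $k$ and $\Pb''$ non-increasing on $(\lambda_0,\infty)$.

We first show that, if $\delta\ne1$ and $Q$ is as in \eqref{Q}, then
\begin{equation}\label{Npoint}
g(\lambda)=0\quad\Longrightarrow\quad\Pb''(\lambda)+Q(\lambda)\le\frac\kappa{H(0,-\lambda)} .
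\end{equation}
Otherwise, Lemma \ref{lem:C1} shows that $U'$ is Lipschitz near $\lambda$, with $D''\le Q(\lambda)-\eps$ for some $\eps>0$. By \eqref{dual},
\begin{equation}\label{gprime}
g'=(1-\delta)\lambda\Big(\frac{\delta D'}{(1-\delta)\lambda}-D''\Big),
\end{equation}
and the fraction equals $Q$ at a zero of $g$. So $g$ would be strictly monotone near this zero, which is impossible.

Let $\delta\le1$. By Lemma \ref{lem:reg}$(ii)$, each point of $\Nc$ is of the form $U'(\lambda)$ with $\lambda>\lambda_0$. By \eqref{SK} or \eqref{Npoint}, $k\le\kappa$ on $[\lambda,\infty)$. So $D$ is convex and bounded there, hence non-increasing. Then $0=g(\lambda)\ge D(\lambda)$, and $D=0$ on $[\lambda,\infty)$. Thus $\Nc=\Sc\setminus\{0\}$ is a half-line or is empty.

Let $\delta>1$. Then $\lambda_0=0$, since otherwise $\Pb''(\lambda_0)=0$ and $\Fb''(0+)=-\infty$. By Theorem \ref{th:3}, there is a rent, and $y^\star\in\Ec$. Its proof shows that $V$ is $C^2$ on $(0,y^\star]$, and that $\Ec\cap(0,y^\star]=(y_-,y^\star]$.

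Suppose that $\{g>0\}$ has a component $(\lambda_1,\lambda_2)$ with $\lambda_1>0$. Let
\[
\widetilde D(\lambda):=D(\lambda_1)(\lambda/\lambda_1)^{1/(1-\delta)},\qquad e:=D-\widetilde D .
\]
Then $e(\lambda_1)=e'(\lambda_1)=0$ and $\widetilde D''(\lambda_1)=Q(\lambda_1)$. The function $\Pb''+\widetilde D''$ is non-increasing, and $\kappa/H(0,-\lambda)$ is non-decreasing. By \eqref{dual} and \eqref{Npoint}, $e$ is convex on the component. So $g=e+(\delta-1)\lambda e'$ is positive and non-decreasing there. This forces $\lambda_2=\infty$ and makes $e$ unbounded, a contradiction.

Hence $\{g=0\}$ is empty or is a half-line $[\lambda_+,\infty)$ with $\lambda_+>0$, and $\Ec$ is an interval. On the half-line, $D''=Q$. By \eqref{dual} and \eqref{Npoint}, $D''(\lambda_+-)\ge Q(\lambda_+)$. A strict inequality would give $g'>0$ just to the left of $\lambda_+$ by \eqref{gprime}, which is absurd. So $U$ is $C^2$ with $U''>0$, and $V$ is $C^2$.
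\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:F}}\label{app:F}

The function $\Phi$ is convex and $C^1$. Its derivative vanishes up to $-F'(0+)$ and is strictly increasing afterwards. With $\gamma':=\gamma/(\gamma-1)$, we have for $\lambda\ge0$
\[
c\lambda^{\gamma'}-C\le\Phi(\lambda)\le C(1+\lambda^{\gamma'}),\qquad\Phi'(\lambda)\le C(1+\lambda^{\gamma'-1}).
\]
The condition $\delta\gamma>1$ is equivalent to $(\rho-r)\gamma'<\rho$. So $\Pb$ is $C^1$, satisfies similar bounds, and
\[
\Pb'(\lambda)=\int_0^\infty re^{-rt}\Phi'\big(\delta e^{(\rho-r)t}\lambda\big)dt .
\]
This derivative vanishes up to $-\delta^{-1}F'(0+)\mathbf 1_{\{\delta\ge1\}}$, and then increases strictly to infinity. Differentiating the identity
\[
\Pb(\lambda)=e^{-\rho T}\Pb\big(e^{(\rho-r)T}\lambda\big)+\int_0^T\rho e^{-\rho t}\Phi\big(\delta e^{(\rho-r)t}\lambda\big)dt
\]
at $T=0$ gives the equation for $\Pb$.

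If $\delta=1$, then $\Pb=\Phi$. If $\delta\ne1$, the equation shows that $\Pb\in C^2(0,\infty)$, with
\[
(1-\delta)\lambda\Pb''(\lambda)=\delta\big(\Pb'(\lambda)-\Phi'(\delta\lambda)\big).
\]
Now $\Pb'(\lambda)$ is an average of values of $\Phi'$ on one side of $\delta\lambda$. So wherever $\Pb'>0$, the right-hand side has the sign of $1-\delta$, and $\Pb''>0$.

Continue any policy in the definition of $\Fb(y)$ by the constant $\eta=y_T$ after time $T$. Then $y=\int_0^\infty re^{-rt}\eta_tdt$, and the reward is
\[
\int_0^\infty\rho e^{-\rho t}F(\eta_t)dt\le\Pb(\lambda)-\lambda y .
\]
For $y=\Pb'(\lambda)$, the choice $\eta_t=\Phi'(\delta e^{(\rho-r)t}\lambda)$ gives equality over the infinite horizon. Its state is $y_t=\Pb'(e^{(\rho-r)t}\lambda)$, and $e^{-\rho T}F(y_T)\to0$ by the growth bounds. Truncating at $T$ proves the formula for $\Fb$. The remaining claims follow by conjugacy.\qed

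\section{Weak solutions of the state equation}

The proof below is a standard approximation argument based on occupation estimates.

\begin{lemma}\label{lem:SDE}
Let $b_0$ be continuous with linear growth. Let $\varsigma\ge0$ be bounded and Borel, with $O:=\{\varsigma>0\}$ open and $\varsigma$ locally bounded away from $0$ on $O$. Let $b_1$ be Borel, with $|b_1|\le C\varsigma$. Then $dY=(b_0+b_1)(Y)dt+\varsigma(Y)dW$ has a weak solution from every initial point.
\end{lemma}

\begin{proof}
A one-dimensional equation with Borel coefficients, drift of linear growth, and diffusion coefficient between two positive constants has a global weak solution \cite[Section 5.5]{KS}. Let $Y^n$ be one with diffusion coefficient $\varsigma\vee n^{-1}$, and let $M^n$ be its martingale part.

By tightness and Skorokhod's theorem, we may assume that $(Y^n,M^n,\langle M^n\rangle)$ converges almost surely, locally uniformly, to $(Y,M,\langle M\rangle)$. Here $M$ is a martingale in the filtration of the limit, and $Y-M$ is absolutely continuous with derivative bounded by $C(1+|Y|)$.

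Tanaka's formula bounds the expected local times of $Y^n$ and $Y$ up to time $t$, uniformly in $n$ and in the level. Hence
\[
\E\int_0^t|f|(Y^n)\,d\langle Y^n\rangle\le C_t\|f\|_{L^1},
\]
and the same bound holds for $Y$. By localisation and approximation with continuous functions, for every bounded Borel $f$,
\begin{equation}\label{conv}
\int_0^tf(Y^n)\,d\langle Y^n\rangle\longrightarrow\int_0^tf(Y)\,d\langle Y\rangle\quad\text{in probability}.
\end{equation}

For $f=\mathbf 1_{\R\setminus O}$, the left-hand side is at most $t/n^2$. So $d\langle Y\rangle$ does not charge $\{Y\notin O\}$. For $f=\chi/\varsigma^2$ with $\chi\in C_c(O)$, the left-hand side is eventually $\int_0^t\chi(Y^n)ds$, which tends to $\int_0^t\chi(Y)ds$. Therefore $d\langle Y\rangle=\varsigma^2(Y)dt$.

Finally, apply \eqref{conv} to $f=b_1\varsigma^{-2}\mathbf 1_{\{\varsigma>\eps\}}$, and note that $|b_1|\le C\eps$ on $\{\varsigma\le\eps\}$. This gives $\int_0^tb_1(Y^n)ds\to\int_0^tb_1(Y)ds$ in probability. The term in $b_0$ converges by continuity. On an extension of the probability space, $M=\int_0^\cdot\varsigma(Y)dW$ for some Brownian motion $W$.
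\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AEH} G.~Alonso Alvarez, I.~Ekren and L.~Huang. Contracting with discretionary bonuses. arXiv:2511.23424.
\bibitem{Bass} R.~F.~Bass. A stochastic differential equation with a sticky point. \emph{Electron. J. Probab.} 19, no.~32, 2014.
\bibitem{CQQ} X.~Chen, S.~Qian and G.~Qiao. Classical value function regularity in optimal contract design with quadratic effort cost. arXiv:2503.08503.
\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27:1--67, 1992.
\bibitem{GZ} B.~Grochulski and Y.~Zhang. Termination as an incentive device. \emph{Theoret. Econ.} 18:381--419, 2023.
\bibitem{HM} B.~Holmstr\"om and P.~Milgrom. Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica} 55:303--328, 1987.
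\bibitem{KS} I.~Karatzas and S.~E.~Shreve. \emph{Brownian motion and stochastic calculus}, second edition. Springer, 1991.
\bibitem{KP} D.~Kr\v sek and D.~Possama\"i. Randomisation with moral hazard: a path to existence of optimal contracts. arXiv:2311.13278.
\bibitem{LRTY} Y.~Lin, Z.~Ren, N.~Touzi and J.~Yang. Random horizon principal--agent problems. \emph{SIAM J. Control Optim.} 60, 2022. arXiv:2002.10982.
\bibitem{PR} D.~Possama\"i and C.~Rossato. Golden parachutes under the threat of accidents. arXiv:2312.02101.
\bibitem{PT} D.~Possama\"i and N.~Touzi. Is there a Golden Parachute in Sannikov's principal--agent problem? arXiv:2007.05529. Published in \emph{Math. Oper. Res.}, 2025, doi:10.1287/moor.2022.0305.
\bibitem{Rog} W.~P.~Rogerson. Repeated moral hazard. \emph{Econometrica} 53:69--76, 1985.
\bibitem{San} Y.~Sannikov. A continuous-time version of the principal--agent problem. \emph{Rev. Econ. Stud.} 75:957--984, 2008.
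\bibitem{SS} B.~Strulovici and M.~Szydlowski. On the smoothness of value functions and the existence of optimal strategies in diffusion models. \emph{J. Econ. Theory} 159:1016--1055, 2015.
\bibitem{Zhu} J.~Y.~Zhu. Optimal contracts with shirking. \emph{Rev. Econ. Stud.} 80:812--839, 2013.
\end{thebibliography}
\end{document}
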